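\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cn}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title[Hardy uniqueness on quantum trees]{A short proof of the Hardy uniqueness principle on quantum trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hardy uniqueness principle of Fern\'andez Bertolin, Grecu and Ignat for the linear Schr\"odinger equation on a regular tree. We show that the principle holds with the sharp constant on a half-line, with no boundary condition, and apply this to one edge at a time. The tree need not be regular, and the same argument covers piecewise constant coefficients on the real line.
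\end{abstract}

\maketitle

\section{Introduction}

Let $\hat f(\xi)=(2\pi)^{-1/2}\int_\rr \ee^{-\ii x\xi}f(x)\dd x$. Hardy \cite{hardy} proved that a nonzero function cannot satisfy both $f(x)=O(\ee^{-\alpha x^2})$ and $\hat f(\xi)=O(\ee^{-\beta \xi^2})$ with $\alpha,\beta>0$ and $\alpha\beta>1/4$. Nazarov \cite{nazarov} showed that decay along one half-axis is enough. In dynamical terms, a solution of $\ii u_t+u_{xx}=0$ on the real line is zero if it is $O(\ee^{-\alpha x^2})$ at time $0$ and $O(\ee^{-\beta x^2})$ at time $1$, with $\alpha\beta>1/16$. See \cite{ekpv,fm} for surveys.

Fern\'andez Bertolin, Grecu and Ignat \cite{fgi} extended this statement to the equation
\begin{equation}\label{eq.tree}
\ii\bu_t+\Delta_\Gamma\bu=0,\qquad t\in\rr,\ x\in\Gamma,
\end{equation}
where $\Delta_\Gamma$ is the Kirchhoff Laplacian on a regular tree $\Gamma$ whose last generation of edges is infinite. Their main result, \cite[Theorem 1.1]{fgi}, is the case of regular trees in the following theorem. We write $f\lesssim g$ when $f\le Cg$ for some constant $C$.

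\begin{theorem}\label{thm.tree}
Let $\Gamma$ be a rooted metric tree with finitely many edges, in which every vertex has at least one outgoing edge. Let $\alpha,\beta>0$ and $\alpha\beta>1/16$. If a solution $\bu\in C(\rr,L^2(\Gamma))$ of \eqref{eq.tree} satisfies
\begin{equation}\label{decay}
|\bu(0,x)|\lesssim \ee^{-\alpha x^2},\qquad |\bu(1,x)|\lesssim \ee^{-\beta x^2}
\end{equation}
on every infinite edge, then $\bu\equiv0$.
\end{theorem}

The only earlier proof for regular trees that we know is the original one. It averages over generations, following \cite{ignat}, to reach an equation on the line with a piecewise constant coefficient. The propagator of that equation is computed by transfer matrices, expanded in a one-sided series by a refinement of Wiener's lemma, and brought to a form to which Nazarov's theorem applies.

We avoid all of this by observing that an infinite edge can be treated without knowing what is attached to it. By a \emph{solution on the half-line} we mean a function $w\in C([0,1],L^2(0,\infty))$ such that
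\begin{equation}\label{eq.half}
\frac{\mathrm d}{\mathrm dt}\int_0^\infty w(t,x)\rho(x)\dd x=\ii\int_0^\infty w(t,x)\rho''(x)\dd x
\qquad\text{for all }\rho\in C_c^\infty(0,\infty).
\end{equation}
Nothing is assumed at $x=0$.

\begin{theorem}\label{thm.half}
Let $\alpha,\beta>0$ and $\alpha\beta>1/16$. If a solution $w$ on the half-line satisfies $|w(0,x)|\lesssim\ee^{-\alpha x^2}$ and $|w(1,x)|\lesssim\ee^{-\beta x^2}$ for large $x$, then $w\equiv0$.
\end{theorem}

The proof uses no uncertainty principle, not even Hardy's. An integration by parts expresses the Cauchy transform in time of a smoothed boundary value of $w$ through $w(0)$ and $w(1)$. This expression is holomorphic outside two discs, which are disjoint exactly when $\alpha\beta>1/16$. The Cauchy transform then has no jump across $(0,1)$, so the boundary value is zero.

Theorem \ref{thm.half} also gives back \cite[Theorem 1.2]{fgi}. Let $\sigma$ be a positive step function on $\rr$ with finitely many jumps and with limits $\sigma_\pm$ at $\pm\infty$.

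\begin{theorem}\label{thm.sigma}
Let $u\in C(\rr,L^2(\rr))$ solve $\ii u_t+(\sigma u_x)_x=0$ and let $\alpha,\beta>0$. Then $u\equiv0$ if the bounds $|u(0,x)|\lesssim\ee^{-\alpha x^2}$, $|u(1,x)|\lesssim\ee^{-\beta x^2}$ hold in one of the following cases:
\begin{itemize}
\item[(i)] as $x\to-\infty$, with $16\alpha\beta\sigma_-^2>1$;
\item[(ii)] as $x\to+\infty$, with $16\alpha\beta\sigma_+^2>1$;
\item[(iii)] as $|x|\to\infty$, with $16\alpha\beta\max\{\sigma_-^2,\sigma_+^2\}>1$.
\end{itemize}
\end{theorem}

The closest earlier argument is the proof of Hardy's theorem on the whole space by Fern\'andez-Bertolin and Malinnikova \cite[Section 2.3]{fm}, which is related to Hardy's own second proof. Complex time and the same two discs appear there: the square of the solution is continued to an entire function, and Liouville's theorem is applied. That continuation uses the free propagator, which is not available when the boundary values are unknown. Our contribution is to replace it by identity \eqref{identity} below and to read off the jump. The identity is an integrated form of the global relation of Fokas \cite{fokas}.

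Uniqueness in a half-space without boundary conditions was proved by Escauriaza, Kenig, Ponce and Vega \cite[Section 5]{ekpv} by real-variable methods, with potentials, for sufficiently fast Gaussian decay. For discrete graphs, \'Alvarez-Romero \cite{alvarez} used scattering theory to prove vanishing along a single infinite thread, and also propagated zeros from vertex to vertex, much as we do in Section \ref{sec.tree}. The separate result \cite[Theorem 1.3]{fgi}, on star graphs with a potential, is not treated here.

Section \ref{sec.notation} fixes the notation. In Section \ref{sec.tree} we deduce Theorems \ref{thm.tree} and \ref{thm.sigma} from Theorem \ref{thm.half} and check that the constants are sharp. Section \ref{sec.half} contains the proof of Theorem \ref{thm.half}.

\section{Notations and Preliminaries}\label{sec.notation}

Edges are oriented away from the root. A finite edge $e$ is identified with $[0,l_e]$, and its \emph{children} are the edges leaving its terminal vertex. An infinite edge is identified with $[0,\infty)$ and has no terminal vertex. We write $u^e$ for the restriction of $\bu$ to $e$. In \eqref{decay}, $x$ is the coordinate on the edge; reading it as the distance to the root only strengthens the hypothesis.

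The operator $\Delta_\Gamma$ is the second derivative on each edge. Its domain $D(\Delta_\Gamma)$ consists of the continuous functions on $\Gamma$ that are $H^2$ on each edge and satisfy Kirchhoff's condition: at each vertex the derivatives along the outgoing edges add up to the derivative along the incoming edge, or to zero at the root. This operator is self-adjoint, and the solutions of \eqref{eq.tree} in $C(\rr,L^2(\Gamma))$ are the functions $\bu(t)=\ee^{\ii t\Delta_\Gamma}\bu(0)$. In particular,
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\int_\Gamma \bu(t)\,\varphi\dd x=\ii\int_\Gamma\bu(t)\,\Delta_\Gamma\varphi\dd x
\qquad\text{for all }\varphi\in D(\Delta_\Gamma).
\end{equation}
The same holds for the self-adjoint operator $\partial_x(\sigma\partial_x)$ on $\rr$, whose domain consists of the piecewise $H^2$ functions $\varphi$ with $\varphi$ and $\sigma\varphi'$ continuous.

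\section{Schr\"odinger equation with coupling conditions}\label{sec.tree}

\subsection{Trees}
We start from the infinite edges and move towards the root.

\begin{proof}[Proof of Theorem \ref{thm.tree}]
If $e$ is infinite, then $u^e$ is a solution on the half-line by \eqref{weak}. By Theorem \ref{thm.half} it vanishes for $t\in[0,1]$.

Now let $e$ be finite, and suppose that $\bu$ vanishes on the children of $e$ for $t\in[0,1]$. Let $\chi$ be a smooth cutoff, equal to $1$ near $0$, whose support is shorter than every edge. Given $\rho\in C_c^\infty(0,\infty)$, put
\[
\varphi(x)=
\begin{cases}
\rho(x)&\text{on }e,\\
\chi(x)\rho(l_e+x)&\text{on one child of }e,\\
\chi(x)\rho(l_e)&\text{on the other children of }e,
\end{cases}
\]
and $\varphi=0$ elsewhere. Then $\varphi\in D(\Delta_\Gamma)$, and only $e$ contributes to the integrals in \eqref{weak}. Hence $u^e$, extended by zero to $x>l_e$, satisfies \eqref{eq.half}. It is zero for large $x$, so it vanishes by Theorem \ref{thm.half}.

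By induction $\bu(0)=0$ on every edge, and therefore $\bu\equiv0$.
\end{proof}

\subsection{Piecewise constant coefficients}
Here the intervals on which $\sigma$ is constant play the role of the edges.

\begin{proof}[Proof of Theorem \ref{thm.sigma}]
Case (iii) implies (i) or (ii), and these are exchanged by reflection, so assume (ii). For large $a>0$, Theorem \ref{thm.half} applies to $u(t,a+\sqrt{\sigma_+}\,x)$ with exponents $\alpha\sigma_+$ and $\beta\sigma_+$. Thus $u=0$ on $[0,1]\times(a,\infty)$.

Let $b$ be the infimum of all real $a$ with this last property, and suppose that $b>-\infty$. Choose $c<b$ such that $\sigma$ has a constant value $s^2$ on $(c,b)$, with $s>0$. For $\rho\in C_c^\infty(0,\infty)$, the function $\rho((x-c)/s)$ on $(-\infty,b)$ extends to an element $\varphi$ of the domain of $\partial_x(\sigma\partial_x)$: match $\varphi$ and $\sigma\varphi'$ at $b$, and cut off before the next jump. Since $u$ vanishes beyond $b$, testing against $\varphi$ shows that $u(t,c+sx)$ satisfies \eqref{eq.half}. By Theorem \ref{thm.half}, $u=0$ on $[0,1]\times(c,\infty)$, a contradiction. Hence $u(0)=0$ and $u\equiv0$.
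\end{proof}

\begin{remark}
The constants are sharp for every $\Gamma$ and every $\sigma$. The examples for stars and for a single jump are due to \cite{fgi}. Fix $a>0$ and let $g$ be the solution of $\ii g_t+g_{xx}=0$ on $\rr$ with $g(0,x)=\ee^{-(a+\ii/4)x^2}$. It is even in $x$, and $|g(1,x)|=C\ee^{-x^2/(16a)}$. If $f$ is a finite linear combination of space translates of $g$, then so is
\[
\tilde f(t,x)=\tfrac{1+\kappa}2f(t,l+x)+\tfrac{1-\kappa}2f(t,l-x),
\]
and $\tilde f(t,0)=f(t,l)$, $\tilde f_x(t,0)=\kappa f_x(t,l)$.

Put $g$ on each edge leaving the root. If an edge of length $l$ carries $f$ and has $d$ children, put $\tilde f$ with $\kappa=1/d$ on each child. The result is a nonzero solution of \eqref{eq.tree} that satisfies \eqref{decay} for all $\alpha<a$ and $\beta<1/(16a)$.

For Theorem \ref{thm.sigma}, use the variable $y=\int_0^x\sigma^{-1/2}$, start with $g$ on the leftmost interval, and take $\kappa=(\sigma(b-)/\sigma(b+))^{1/2}$ at each jump $b$. The bounds at $\pm\infty$ then hold for all $\alpha<a/\sigma_\pm$ and $\beta<1/(16a\sigma_\pm)$.
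\end{remark}

\section{Proof of Theorem \ref{thm.half}}\label{sec.half}

We test the equation against the function
\begin{equation}\label{kernel}
K(z,x)=\frac1z\int_0^x\ee^{\ii(x^2-y^2)/(4z)}\dd y,\qquad z\in\cn\setminus\{0\},\ x\ge0.
\end{equation}
It is holomorphic in $z$. Directly from the definition, and since $\re(\ii/z)=\im z/|z|^2$,
\begin{equation}\label{bound}
K(z,0)=0,\qquad K_x(z,0)=\frac1z,\qquad
|K(z,x)|\le\frac{x}{|z|}\exp\Big(\frac{\max\{\im z,0\}}{4|z|^2}\,x^2\Big).
\end{equation}

\begin{lemma}\label{lem.kernel}
In the half-plane $\im z<0$, the map $z\mapsto K(z,\cdot)$ is holomorphic with values in $H^2(0,\infty)$, and $K_z=\ii K_{xx}$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, both assertions hold for
\[
J(z,x)=\int_\rr\sgn(\xi)\,\ee^{-\ii z\xi^2+\ii x\xi}\dd\xi .
\]
Moreover $J(z,0)=0$ and
\[
2zJ_x-\ii xJ=-\int_\rr\sgn(\xi)\,\partial_\xi\big(\ee^{-\ii z\xi^2+\ii x\xi}\big)\dd\xi=2 .
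\]
By \eqref{kernel}, $K$ solves the same initial value problem in $x$. Hence $K=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.half}]
Fix $\rho\in C_c^\infty(0,\infty)$, extended by zero to $\rr$, and set
\[
v(t,x)=\int_0^\infty w(t,y)\rho(y-x)\dd y\quad(x\ge0),\qquad h(t)=v(t,0).
\]
Since $\rho$ is arbitrary, it is enough to show that the continuous function $h$ vanishes on $(0,1)$.

Derivatives in $x$ fall on $\rho$, so $v\in C([0,1],H^2(0,\infty))$. By \eqref{eq.half} we have $v_t=\ii v_{xx}$, so also $v\in C^1([0,1],L^2(0,\infty))$. Finally, $v$ is bounded and its definition involves only $y>x$. Hence
\begin{equation}\label{decay.v}
|v(0,x)|\lesssim\ee^{-\alpha x^2},\qquad|v(1,x)|\lesssim\ee^{-\beta x^2}\qquad\text{for all }x\ge0.
\end{equation}

\medskip
\underline{Step 1}: The Cauchy transform of $h$. Let $\im z<0$. Lemma \ref{lem.kernel}, integration by parts and \eqref{bound} give
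\[
\frac{\mathrm d}{\mathrm dt}\int_0^\infty v(t,x)K(z-t,x)\dd x
=\ii\int_0^\infty(v_{xx}K-vK_{xx})\dd x=\frac{\ii\,h(t)}{z-t}.
\]
There is no term at infinity because both factors are in $H^2(0,\infty)$. Integrating in $t$, we get
\begin{equation}\label{identity}
\ii\int_0^1\frac{h(t)}{z-t}\dd t=\int_0^\infty v(1,x)K(z-1,x)\dd x-\int_0^\infty v(0,x)K(z,x)\dd x .
\end{equation}
Call the left-hand side $G(z)$ and the right-hand side $F(z)$.

\medskip
\underline{Step 2}: Analytic continuation. The function $G$ is holomorphic outside $[0,1]$. By \eqref{bound} and \eqref{decay.v}, the integrals defining $F$ converge locally uniformly, so that $F$ is holomorphic, outside the union of
\[
D_0=\{z:\im z\ge4\alpha|z|^2\}\quad\text{and}\quad D_1=\{z:\im z\ge4\beta|z-1|^2\}.
\]
These are the closed discs of radii $r_0=1/(8\alpha)$ and $r_1=1/(8\beta)$ that touch the real axis from above at $0$ and at $1$. They are disjoint, because the squared distance between their centres exceeds $(r_0+r_1)^2$ by
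\[
1+(r_0-r_1)^2-(r_0+r_1)^2=1-\frac1{16\alpha\beta}>0 .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[gray] (-2.8,0)--(6.6,0);
\filldraw[fill=gray!20] (0,1.4) circle (1.4);
\filldraw[fill=gray!20] (4,2) circle (2);
\node at (0,1.4) {$D_0$};
\node at (4,2) {$D_1$};
\draw[very thick] (0,0) node[below]{$0$}--(4,0) node[below]{$1$};
\draw[->,dashed,rounded corners=8pt] (1.7,-0.12)--(1.7,-0.95)--(-1.9,-0.95)--(-1.9,3.3)--(1.7,3.3)--(1.7,0.12);
\end{tikzpicture}
\caption{The identity $G=F$ reaches the upper side of $(0,1)$ through the gap between the discs.}\label{fig}
\end{figure}

It follows that $\Omega=\cn\setminus(D_0\cup[0,1]\cup D_1)$ is connected (Figure \ref{fig}). Indeed, every $z\in\Omega$ can be joined to infinity within $\Omega$. If $\im z\le0$, move straight down. If $\im z>0$, move horizontally, unless both directions are blocked; in that case move horizontally to a line strictly separating the discs and follow it upwards. By \eqref{identity} and the identity theorem, $G=F$ throughout $\Omega$.

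\medskip
\underline{Step 3}: The jump. Let $0<\tau<1$. Then $\tau\notin D_0\cup D_1$, so $F$ is continuous at $\tau$, and $\tau\pm\ii\varepsilon\in\Omega$ for small $\varepsilon>0$. Therefore
\[
F(\tau+\ii\varepsilon)-F(\tau-\ii\varepsilon)=G(\tau+\ii\varepsilon)-G(\tau-\ii\varepsilon)
=\int_0^1\frac{2\varepsilon\,h(t)}{(\tau-t)^2+\varepsilon^2}\dd t .
\]
As $\varepsilon\to0$, the left-hand side tends to $0$ and the Poisson integral on the right tends to $2\pi h(\tau)$. Hence $h(\tau)=0$.
\end{proof}

\end{document}
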